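# Exact soliton lattices, new solitons and completeness for $N$-component coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao and Zhao obtained sech/tanh vector solitons of the $N$-component nonlinear Schrödinger equations with unconstrained nonlinear parameters. All components of those solutions share one density profile. We construct exact waves without this property and prove that the constructions need no more constraints than necessary. For every $N\ge2$, and with no equation imposed on the parameters, we find lattices in which two different solitons alternate, with widths in the ratio $2:1$. A single constraint, whatever $N$ is, gives localized solitons that are not of sech/tanh type. For almost all parameters no such soliton exists in closed form. For two components and almost all parameters, we determine every bounded travelling wave with meromorphic densities. There are three families, two of them new. The lattices exist for the scattering lengths of $^{87}$Rb.

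*Introduction*—Exact solutions guide soliton experiments in condensates and optical fibers, where the nonlinear parameters are rarely integrable. Mao and Zhao [1] gave sech/tanh solitons for any number of components and unconstrained parameters, extending two-component solitons and cnoidal lattices [2,3]. In all these waves, each density is a constant plus a multiple of one common function. To our knowledge, exact travelling waves without this property are known only for special parameters. Examples are the Lamé and two-gap waves of Refs. [4,5] and the kinks of Ref. [6]. Dark-bright solitons of unequal widths have been treated variationally [7].

This letter shows that the common profile is not forced by unconstrained parameters. It also settles whether further closed-form solitons can be found in the generality of Ref. [1]. The main idea is that a component carrying a current can vanish at a complex pole of the other components. Its current then absorbs what would otherwise be a constraint on the parameters. The completeness proofs adapt Eremenko's method [8], which Conte, Musette, Ng and Wu used for the scalar Ginzburg–Landau equation [9]. All proofs are in the Supplemental Material.

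*The exact solutions and the density method*—We study
$$
{\rm i}\partial_t\psi_i=-\tfrac12\partial_{xx}\psi_i+\sum_{j=1}^N g_{ij}|\psi_j|^2\psi_i ,\tag{1}
$$
with $g$ real and symmetric. A travelling wave has the form
$$\psi_i=w\,u_i(\xi)\,e^{{\rm i}[vx+(w^2\lambda_i-v^2)t/2]},\qquad \xi=w(x-vt),$$
with real $v,\lambda_i$ and $w>0$. Components that vanish identically are discarded. With $\rho_i=|u_i|^2$, Eq. (1) becomes
$$
u_i''=V_iu_i,\qquad V_i=\lambda_i+2\sum_jg_{ij}\rho_j .\tag{2}
$$
The currents $J_i={\rm Im}(u_i^*u_i')$ are constant, and
$$
J_i^2=\tfrac12\rho_i\rho_i''-\tfrac14\rho_i'^2-V_i\rho_i^2 .\tag{3}
$$
It suffices to give the densities. For $J_i\neq0$ one has $u_i=\sqrt{\rho_i}\exp({\rm i}J_i\int d\xi/\rho_i)$. For $J_i=0$, $u_i$ is a smooth square root of $\rho_i$. A *soliton* is a wave whose density vector is nonconstant and has finite limits as $\xi\to\pm\infty$.

For a nonempty set $S$ of components, let $g_S$ be the corresponding principal submatrix. When it is invertible, define
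$$
r^S=g_S^{-1}(1,\dots,1)^T,\qquad h_j^S=\sum_{i\in S}g_{ji}r_i^S\quad(j\notin S).
$$
We put $r^S_j=0$ for $j\notin S$, and write $r$ for $r^S$ when $S$ contains all components. The known waves are the *common-profile* waves $\rho_i=c_i+r_iY(\xi)$. Their solitons are
$$
u_i=\sqrt{-r_i}\,{\rm sech}\,\xi\quad(r_i<0),\qquad
u_i=\sqrt{r_i}\,(\tanh\xi+{\rm i}k_i)e^{-{\rm i}k_i\xi}\quad(r_i>0).\tag{4}
$$
Reference [1] has $k_i=v/w$. Other real $k_i$ describe moving backgrounds.

For the first new family, take $0<\varepsilon<4/27$. Let $z_1>z_2>0>z_3$ be the roots of $z^2-z^3=\varepsilon$, and set
$$
z(\xi)=z_1-(z_1-z_2)\,{\rm sn}^2\Big(\sqrt{z_1-z_3}\,\xi\ \Big|\ \frac{z_1-z_2}{z_1-z_3}\Big).
$$
This function satisfies $z'^2=4(z^2-z^3-\varepsilon)$.

**Theorem 1 (no constraint).** Let $S$ be a nonempty proper subset, with $g$ and $g_S$ invertible, and put $d=r^S$. Assume that all $r_i\ne0$, and that $q_i=d_i/r_i\neq0,1$ for $i\in S$. Then
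$$
\rho_i=\frac{3r_id_i}{r_i-d_i}-r_iz-\frac{4\varepsilon d_i}{z^2}\quad(i\in S),\qquad
\rho_j=-r_jz\quad(j\notin S)\tag{5}
$$
are the densities of a travelling wave if and only if each component satisfies a row of Table I. With $\varepsilon_i=q_i^2/(1-q_i)^3$, the currents are
$$
J_i^2=9r_i(4d_i-r_i)(\varepsilon_i-\varepsilon),\qquad J_j^2=\varepsilon r_j^2(1+8h_j^S).\tag{6}
$$
For every $N\ge2$, these waves exist on a nonempty open set of matrices $g$.

| Component | Sign | Parameter region | Allowed $\varepsilon$ |
|---|---|---|---|
| $j\notin S$ | $r_j<0$ | $h_j^S\ge-1/8$ | all |
| $i\in S$ | $r_i>0$ | $1/4\le q_i<1$ | all |
| $i\in S$ | $r_i<0$ | $-2<q_i<1/4$ | $\varepsilon\ge\varepsilon_i$ |
| $i\in S$ | $r_i>0$ | $q_i<-2$ | $\varepsilon\ge\varepsilon_i$ |

TABLE I. Existence conditions for the lattices (5).

As $\varepsilon\to0$, $z$ tends to ${\rm sech}^2\xi$ around a maximum. Around a minimum $\xi_0$, the term $\varepsilon/z^2$ tends to ${\rm sech}^2 2(\xi-\xi_0)$. Thus $N$-component solitons alternate with solitons of half the width that involve only the components in $S$.

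For localized solutions, take $S=\{1,\dots,N-1\}$, $d=r^S$, and
$$
\tau=2\,[1+2g_S\,{\rm diag}(d)]^{-1}(g_{1N},\dots,g_{N-1,N})^T,\qquad
\Gamma=g_{NN}-\sum_{i<N}g_{Ni}d_i\tau_i .
$$
We assume that the inverses exist and that all $d_i\tau_i\ne0$. Choose $\sigma\neq0$ and $\beta>-1$ with $\beta\ne1$. Put $\alpha=\beta^2-1$, $s_i=\sigma\tau_i$, and
$$
\gamma_i=\frac{(\beta-s_i)(1-s_i^2)}{2\alpha s_i},\qquad
K_i=\frac{(\beta+s_i)(2-\beta s_i-s_i^2)}{4\alpha s_i}\qquad(i<N),
$$
$$
\eta=\frac{\beta-8\sigma\Gamma}{2\alpha},\qquad K_N=\frac{2\beta\eta-\alpha\eta^2-1}{4}.
$$

**Theorem 2 (one constraint).** Suppose $h_N^S=3/8$, and let $y=1/(\cosh\xi+\beta)$. Then
$$
\rho_i=d_i[\alpha y^2+(s_i-\beta)y+\gamma_i]\quad(i<N),\qquad \rho_N=\sigma(\eta-y)\tag{7}
$$
are the densities of a soliton, provided that:

- $d_i\gamma_i>0$ and $K_i\ge0$ for all $i<N$;
- either $\sigma\eta>0$ and $K_N\ge0$, or $\eta=0$ and $\sigma<0$.

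If all $d_i$ and $\tau_i$ are positive, these conditions hold for every $g_{NN}$, every $1<\beta<2$ and all small $\sigma>0$. For every $N\ge2$, this covers a nonempty open part of the hypersurface $h_N^S=3/8$.

We call a wave *closed-form* if each $u_i$ is a root of a nonzero polynomial whose coefficients are meromorphic on $\mathbb C$. This includes all expressions built from exponential, elliptic and theta functions by arithmetic and radicals. The solitons (4) and (7) are closed-form.

We call $g$ *generic* if its entries $g_{ij}$, $i\le j$, satisfy no nontrivial polynomial equation with rational coefficients. The other matrices lie on countably many hypersurfaces, so almost every $g$ is generic. The classifications below are up to translation, constant phases and the choice of $w$.

**Theorem 3 (completeness).** Let $g$ be generic and $N$ arbitrary. Consider a travelling wave whose density vector is bounded and nonconstant.

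(a) If it is closed-form, it is a common-profile wave.

(b) If its densities are meromorphic on $\mathbb C$ and at most one current is nonzero, it is a common-profile wave or a lattice (5).

In both cases, every soliton is of the form (4).

Hence one constraint, as in Theorem 2, is the least possible for a new closed-form soliton. The lattices escape part (a) because $u_j$, $j\notin S$, has complex branch points with exponents $\frac12\big(1\pm\sqrt{1+8h_j^S}\big)$. This explains why expansions of the wave functions in hyperbolic or elliptic functions miss them.

*Two-component coupled systems*—For $N=2$ no assumption on the currents is needed. Put $h_1=g_{12}/g_{22}$ and $h_2=g_{12}/g_{11}$. A third family, with a constant $\theta\ne0$, is
$$
\begin{gathered}
g_{ii}\rho_i=\theta(1-h_i)X_i(X_i+2),\qquad X_1X_2=-2,\\
(X_1'/X_1)^2=\theta\big[(1-h_1)(X_1+2)^2+(1-h_2)(X_2+2)^2-8(1-h_1)(1-h_2)\big].
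\end{gathered}\tag{8}
$$
Here $X_1'^2$ is a quartic polynomial in $X_1$, so $X_1$ is in general an elliptic function.

**Theorem 4.** Let $N=2$.

(a) If $g_{11},g_{22}<0$ and $0<g_{12}\le\frac18\min_i|g_{ii}|$, then Eq. (8) with $\theta=-1$ and $X_1(0)=\sqrt3-1$ gives a bounded travelling wave.

(b) If $g$ is generic, every travelling wave with a bounded, nonconstant, meromorphic density vector is a common-profile wave, a lattice (5), or of the form (8). The only solitons among them are (4).

For repulsive interactions and $S=\{1\}$, Table I reduces to
$$
0<\frac{g_{12}(g_{11}-g_{12})}{g_{12}^2-g_{11}g_{22}}\le3 .\tag{9}
$$

The constraint of Theorem 2 becomes $g_{12}=3g_{11}/8$. For $g_{11}>0$ it gives dark-dark solitons for every $g_{22}$. It also gives dark-bright solitons. Take $g_{11}=1$, $g_{22}\le1/16$, $0<\beta<1$ and $\sigma=-4p$, where $p=\beta/(3-32g_{22})$. Then
$$
\rho_1=\frac{(\beta+p)(1-p^2)}{2p(1-\beta^2)}-(\beta+p)y-(1-\beta^2)y^2,\qquad
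u_2=\frac{2\sqrt p}{\sqrt{\cosh\xi+\beta}} .
$$
This soliton moves at speed $w\sqrt{K_1}$ relative to its background. At the integrable endpoint $g_{22}=1/16$ it comes to rest and reduces to the kink in Eq. (14) of Ref. [6].

*Three-component coupled systems*—Take the interspecies values $g_{12}=1$, $g_{13}=2$, $g_{23}=3$ used in Ref. [1], together with $g_{11}=g_{22}=2$ and $g_{33}=6$. This mixture is miscible. For $S=\{1,2\}$ one finds $r=(\frac12,1,-\frac12)$, $d=(\frac13,\frac13)$ and $h_3^S=\frac53$. Every $\varepsilon\in(0,4/27)$ is allowed, and
$$
\rho_1=3-\frac z2-\frac{4\varepsilon}{3z^2},\qquad
\rho_2=\frac32-z-\frac{4\varepsilon}{3z^2},\qquad \rho_3=\frac z2 .
$$
Dark-dark-bright solitons alternate here with narrower dark-dark solitons.

*Applications in experiments*—The $^{87}$Rb scattering lengths quoted in Ref. [1] give $g_{11}:g_{12}:g_{22}=100.86:98.98:94.57$. The ratio in Eq. (9) is about $0.72$, so the lattice exists without tuning:
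$$
g_{11}|\psi_1|^2\approx w^2\,(7.17-1.72z-4\varepsilon/z^2),\qquad g_{11}|\psi_2|^2\approx0.73\,w^2z .
$$
For small $\varepsilon$, dark-bright solitons of depth 24% alternate with unfilled dark solitons of depth 56%. Both move at about $1.78w$ relative to the first component.

*Conclusion*—Unconstrained nonlinear parameters admit exact soliton lattices beyond the common-profile form, for any number of components. New closed-form localized solitons require a constraint, and one constraint suffices. For two components and generic parameters, the list of bounded waves with meromorphic densities is complete. We have not studied stability or classified the nongeneric matrices. For $N\ge3$, the classification of waves that are not closed-form and carry several currents also remains open.

**References**

[1] N. Mao and L.-C. Zhao, arXiv:2208.05696.

[2] X. Liu, H. Pu, B. Xiong, W. M. Liu and J. Gong, Phys. Rev. A **79**, 013423 (2009).

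[3] D. Yan, F. Tsitoura, P. G. Kevrekidis and D. J. Frantzeskakis, arXiv:1402.1895.

[4] F. T. Hioe, Phys. Rev. Lett. **82**, 1152 (1999).

[5] P. L. Christiansen, J. C. Eilbeck, V. Z. Enolskii and N. A. Kostov, arXiv:solv-int/9904017.

[6] A. Alonso Izquierdo, M. A. González León and J. Mateos Guilarte, arXiv:hep-th/0201200.

[7] *One family of dark-bright solitons with striking width differences*, arXiv:2403.12514.

[8] A. Eremenko, arXiv:nlin/0504053.

[9] R. Conte, M. Musette, T. W. Ng and C. Wu, arXiv:2307.04220.

[10] B. A. Dubrovin and S. P. Novikov, Sov. Phys. JETP **40**, 1058 (1975).

[11] W. K. Hayman, *Meromorphic Functions* (Clarendon, Oxford, 1964).

---

# Supplemental Material

Section I proves Theorems 1 and 2. Section II proves Theorem 3, and Sec. III proves Theorem 4. Auxiliary symbols are local to each proof.

## I. Derivation of the $N$-component solutions

Differentiating Eq. (3) gives the classical equation for a product of two solutions of $u''=Vu$:
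$$
\rho'''=4V\rho'+2V'\rho .\tag{S1}
$$

**Lemma 1.** Let $V$ and $\rho\not\equiv0$ be real and smooth on $\mathbb R$ and satisfy (S1). Then $I=\frac12\rho\rho''-\frac14\rho'^2-V\rho^2$ is constant. One has $\rho=|u|^2$ for a solution of $u''=Vu$ if and only if $I\ge0$ and $\rho$ is positive somewhere. In particular, $\rho$ does not change sign when $I\ge0$.

*Proof.* Equation (S1) gives $I'=0$, and necessity follows from Eq. (3). Conversely, choose a point where $\rho>0$. Solve $u''=Vu$ with the data $u=\sqrt\rho$ and $u'=(\rho'/2+{\rm i}\sqrt I)/\sqrt\rho$ there. Then $|u|^2$ and $\rho$ solve the linear equation (S1) with the same three initial values, so they coincide. ∎

Suppose that $\rho$ and $V$ are functions of a nonconstant $y$ with $y'^2=P(y)$. Then (S1) is equivalent to
$$
\mathcal L\equiv P\rho_{yyy}+\tfrac32P_y\rho_{yy}+\tfrac12P_{yy}\rho_y-4V\rho_y-2V_y\rho=0 .
$$

**Proof of Theorem 1.** Take $P=4(z^2-z^3-\varepsilon)$ and
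$$
\rho=c-rz-4\varepsilon d\,z^{-2},\qquad V=-K-2z-8h\varepsilon z^{-2}.
$$
Direct expansion gives
$$
\mathcal L=4[c-(K+1)r]+32\varepsilon[(K+4)d-hc]z^{-3}+384\varepsilon^2(h-1)d\,z^{-5}.\tag{S2}
$$
When $\mathcal L=0$, the constant $I$ equals its own $z^0$ coefficient:
$$
I=Kc^2+\varepsilon r[(1+8h)r-36d].\tag{S3}
$$

The densities (5) produce potentials of exactly this form, with $h=1$ in $S$ and $h=h_j^S$ outside $S$. Each $K$ can be set freely through $\lambda_i$. The potential with $h=1$ is a classical three-pole two-gap potential [10].

For $j\notin S$ we have $c=d=0$. The choice $K=-1$ then gives $\mathcal L=0$ for every $h$. Equation (S3) and Lemma 1 give $J_j^2$ and the first row of Table I.

For $i\in S$, $\mathcal L=0$ means $c=(K+1)r=(K+4)d$. This yields the constant in Eq. (5), and $q=(K+1)/(K+4)$. Hence $\rho=r\,\Phi_K/(K+4)$, where
$$
\Phi_K=(K+1)(K+4)-(K+4)z-4(K+1)\varepsilon z^{-2},
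$$
$$
I[\Phi_K]=K(K+4)\,[(K+1)^2(K+4)-27\varepsilon].
$$
Since $(K+1)^2(K+4)=27\varepsilon_i$, this is Eq. (6).

The cubic $(K+1)^2(K+4)$ takes the values $0,4,0,4$ at $K=-4,-3,-1,0$, and $0<27\varepsilon<4$. So $I\ge0$ exactly on three intervals,
$$
[-4,K_a],\quad[K_b,K_c],\quad[0,\infty),\qquad -4<K_a<-3<K_b<-1<K_c<0 .
$$
On each interval $\Phi_K$ has one sign, by Lemma 1. Its mean over a period is therefore nonzero and continuous in $K$, so the sign is constant along the interval. Evaluating at $K=-4$, at $K=-1$ and for large $K$ gives the signs $+,-,+$. These are the last three rows of Table I, in reverse order.

Finally, take $S=\{1,\dots,N-1\}$, $g_S$ the identity, $g_{iN}=2$ and $g_{NN}=6N-7$. Then $\det g=2N-3$, $r_i=3$, $d_i=1$, $r_N=-1$ and $h_N^S=2N-2$. The conditions hold strictly, so they hold for all nearby $g$. ∎

**Proof of Theorem 2.** Here $P=y^2-2\beta y^3+\alpha y^4$. The definitions of $\tau$ and $\eta$, together with $h_N^S=3/8$, give for suitable $\lambda_i$
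$$
V_i=2\alpha y^2-(2\beta+s_i)y-K_i,\qquad
V_N=\tfrac34\alpha y^2+(\tfrac12\alpha\eta-\beta)y-K_N .
$$
Substitution yields
$$
\mathcal L_i/d_i=[8\alpha(1+K_i-\gamma_i)+6(s_i^2-\beta^2)]\,y+(s_i-\beta)(1+4K_i)+2(2\beta+s_i)\gamma_i ,
$$
$$
-\mathcal L_N/\sigma=1+4K_N+\alpha\eta^2-2\beta\eta .
$$
Both expressions vanish for the stated constants. At infinity, $I_i=K_i\rho_i(\infty)^2$ for every component. Lemma 1 now gives the existence conditions.

Let $d_i,\tau_i>0$, $1<\beta<2$ and $\sigma\to0^+$. Then $\gamma_i$ and $K_i$ tend to $+\infty$ for $i<N$. Also $\eta\to\beta/(2\alpha)>0$ and $K_N\to(4-\beta^2)/(16\alpha)>0$. An example with $d_i,\tau_i>0$ is $g_S$ equal to the identity and $g_{iN}=3/[8(N-1)]$.

These solitons are closed-form. Indeed, $u_i'/u_i=(\rho_i'+2{\rm i}J_i)/(2\rho_i)$ is rational in $e^\xi$ and bounded as ${\rm Re}\,\xi\to\pm\infty$. Its poles are simple, with residues $1$, $-1$ or $-\frac12$. So $u_i^2$ is an exponential times a rational function of $e^\xi$. ∎

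## II. Completeness for $N$ components

A generic $g$ has the following properties for every nonempty $S$.

- **(G1)** $g_S$ is invertible, $r_i^S\ne0$ for $i\in S$, and $\sum_ir_i^S\neq0$.
- **(G2)** Each $h_j^S$ is transcendental.
- **(G3)** The only rational eigenvalue of $M=(g_{il}r_l^S)_{i,l\in S}$ is $1$. It is simple, with eigenvector $(1,\dots,1)^T$.

Any failure would be a polynomial equation for $g$ over $\mathbb Q$, so it suffices to see that these equations are nontrivial. For (G2), $h_j^S$ is a nonconstant function of $g$. For (G1) and (G3), take $g_{il}=\delta_{il}+c$. Then the $r_i^S$ and the remaining eigenvalues of $M$ all equal $1/(1+c|S|)$, which varies with $c$.

Equation (2) conserves
$$
E=\sum_i\Big[\frac{\rho_i'^2/4+J_i^2}{\rho_i}-\lambda_i\rho_i\Big]-\sum_{i,j}g_{ij}\rho_i\rho_j .
$$

**Lemma 2.** Let $g$ be generic. Let $\rho$ solve Eq. (3) as a convergent Puiseux series in $\zeta=\xi-\xi_0$, with no $\rho_i\equiv0$. Then either $\rho$ is holomorphic, or it is a Laurent series of some nonempty *type* $S$:
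$$
\rho_i=r_i^S\zeta^{-2}+p_i+O(\zeta)\quad(i\in S),\qquad \rho_j=b_j\zeta+O(\zeta^3)\quad(j\notin S),\tag{S4}
$$
where
$$
b_j^2(1+8h_j^S)=-4J_j^2\neq0,\qquad
\lambda_i+2\sum_{l\in S}g_{il}p_l+\frac{p_i}{r_i^S}=0 .\tag{S5}
$$
For given $\lambda_i$, $J_i^2$ and $E$, this series is determined by $S$ and the signs of the $b_j$.

*Proof.* Let $\ell_i$ be the leading exponent of $\rho_i$, and let $U=\{i:\ell_i<0\}$.

Suppose first that $U$ is empty. If $\sigma$ were the least noninteger exponent in any component, the term $\zeta^{\sigma-3}$ in (S1) could not cancel. So $\rho$ is holomorphic.

Now let $U$ be nonempty. Equation (3) gives $V_i=O(\zeta^{-2})$ for $i\in U$. Inverting $g_U$ gives $\rho=O(\zeta^{-2})$. Thus $V_i=\omega_i\zeta^{-2}+o(\zeta^{-2})$ for every $i$, and the leading order of (S1) reads
$$
(\ell_i-1)\,[(\ell_i-1)^2-1-4\omega_i]=0 .
$$
Let $S=\{i:\ell_i=-2\}$. It is nonempty, since otherwise all $\omega_i=0$ and all $\ell_i\ge0$. For $i\in S$ we get $\omega_i=2$, so the leading coefficients are $r_i^S$. For $j\notin S$ we get $\omega_j=2h_j^S$, and (G2) forces $\ell_j=1$. Equation (3) then gives the first relation in (S5).

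To prove uniqueness, suppose that two distinct solutions have the same constants and the same leading terms. Write $\tilde\rho_i=\rho_i[1+\delta_i\zeta^\sigma+o(\zeta^\sigma)]$, with rational $\sigma>0$ and a nonzero vector $\delta$. Equation (3) says $V_i=(\sqrt{\rho_i})''/\sqrt{\rho_i}-J_i^2/\rho_i^2$. Subtracting at order $\zeta^{\sigma-2}$ gives
$$
\sigma(\sigma-3)\delta_i=4(M\delta)_i\quad(i\in S),\qquad
(\sigma^2-1-8h_j^S)\delta_j=4\sum_{l\in S}g_{jl}r_l^S\delta_l\quad(j\notin S).
$$
By (G2), $\delta$ cannot vanish on all of $S$. By (G3), $\sigma=4$ and $\delta_i=\delta_*\ne0$ for all $i\in S$. The energies then differ by $-5\delta_*\sum_ir_i^S$, which is nonzero by (G1). This is a contradiction.

Applying uniqueness to $\rho(\zeta)$ and $\rho(e^{2\pi{\rm i}}\zeta)$ shows that $\rho$ is a Laurent series. For $i\in S$, write $\rho_i=r_i^S\zeta^{-2}(1+\delta_i\zeta+\cdots)$. The order $\zeta^{-1}$ of the two expressions for $V_i$ gives $M\delta=-\delta/2$, so $\delta=0$. The order $\zeta^0$ gives the second relation in (S5). For $j\notin S$, the order $\zeta^{-1}$ of (S1) gives $h_j^S\rho_j''(\xi_0)=0$, which completes (S4). ∎

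**Lemma 3.** Let $g$ be generic. Let the density vector $\rho$ be meromorphic on $\mathbb C$, nonconstant, and bounded on $\mathbb R$, with period group $\Omega$. Modulo $\Omega$, it has at most $2^{N-|S|}$ poles of type $S$. If these poles are $\xi_k$, with types $S_k$, then
$$
\rho=c+\sum_k r^{S_k}\wp(\xi-\xi_k)\tag{S6}
$$
for a constant vector $c$. Here $\wp$ is the Weierstrass function of $\Omega$. It means $\kappa^2(\frac13+\sinh^{-2}\kappa\xi)$ when $\Omega=({\rm i}\pi/\kappa)\mathbb Z$, and $\xi^{-2}$ when $\Omega=0$.

*Proof.* Two poles with the same Laurent series differ by a period, as in Ref. [8]. Lemma 2 therefore gives the bound. In particular, the Nevanlinna counting functions of the poles are $O(R^2)$.

At a point of $\mathbb C$, let $U=\{i:|\rho_i|\ge1\}$. Solve Eq. (3) for $V_i$, $i\in U$, and invert $g_U$. This gives, with a constant $C$ independent of the point,
$$
\max_i|\rho_i|\le C\Big(1+\sum_i\big(|\rho_i''/\rho_i|+|\rho_i'/\rho_i|^2\big)\Big).
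$$
The lemma on the logarithmic derivative [11] states that
$$m(R,f^{(n)}/f)=O(\log^+T(R,f)+\log R)$$
outside a set of $R$ of finite measure, and for all large $R$ if $f$ has finite order. It gives first $T(R,\rho_i)=O(R^2)$, and then $m(R,\rho_i)=O(\log R)$. The same bound holds for $\wp$, because $\wp''-6\wp^2$ is constant.

By (S4), $\rho$ minus the sum in (S6) is entire. Its characteristic is $O(\log R)$, so it is a polynomial. It is periodic if $\Omega\ne0$, and bounded at real infinity if $\Omega=0$. Hence it is constant. ∎

We call a pole *full* if its type contains all components. We shall use the addition formula
$$
\wp(\xi-a)+\wp(\xi+a)-2\wp(a)=\frac{\wp'(a)^2}{[\wp(\xi)-\wp(a)]^2}+\frac{\wp''(a)}{\wp(\xi)-\wp(a)} .\tag{S7}
$$

**Proof of Theorem 3(a).** The functions $\rho_i=u_i(\xi)\overline{u_i(\bar\xi)}$ are meromorphic on a finite branched cover of $\mathbb C$. By Lemma 2 they do not branch, so they are meromorphic on $\mathbb C$.

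Suppose that a pole has type $S$ and that $j\notin S$. Then $u_j\sim\zeta^\nu$ with $\nu$ rational, and Eq. (2) gives $\nu(\nu-1)=2h_j^S$. This contradicts (G2). So all poles are full, and Lemma 3 gives $\rho=c+r\,\wp(\xi-\xi_1)$, a common-profile wave.

The real profile $Y$ then obeys $Y'^2=4Y^3+\cdots$, a cubic. For a soliton, rescaling and translation give $\rho_i=c_i-r_i\,{\rm sech}^2\xi$. Equations (S2) and (S3) with $\varepsilon=0$ give $c_i=(K_i+1)r_i$ and $J_i^2=K_ic_i^2$. Thus either $c_i=0$ or $K_i=k_i^2\geq0$, which is Eq. (4). ∎

**Proof of Theorem 3(b).** If all poles are full, we conclude as in part (a). Otherwise, by (S5), the only other type is the complement $S$ of the single current-carrying component $j$. The density $\rho_j$ has a simple zero, so it is nonconstant and has a pole by (S6). That pole is full, and we shift it to the origin.

By the uniqueness in Lemma 2, $\rho$ is even. Reflection reverses the sign of $b_j$. So there are exactly two poles of type $S$, at $\pm a$ with $2a\notin\Omega$.

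Put $y=\wp-\wp(a)$. Equation (S4) gives $\rho_j=r_jy$ and $\wp''(a)=0$. Using (S7), we obtain
$$
y'^2=f(y)=4y^3+e_2y^2+e_0,\qquad \rho_i=c_i+r_iy+r_i^Se_0/y^2\quad(i\in S),
$$
where $e_0=\wp'(a)^2\ne0$.

On the original real axis, $y$ is real, bounded, nonconstant and bounded away from $0$. So $e_2,e_0$ are real, and $y$ moves between two real roots of $f$. These roots enclose the local maximum of $f$ and do not enclose $0$. The critical point $0$ is therefore the local minimum. It follows that $y<0$, $e_2>0$ and $-e_2^3/108<e_0<0$.

Rescale so that $e_2=4$, and put $z=-y$ and $e_0=-4\varepsilon$. Then $0<\varepsilon<4/27$, and (S2) fixes the $c_i$ as in Eq. (5). This wave is periodic, so it is not a soliton. ∎

## III. The two-component system

**Proof of Theorem 4(a).** Let $X_1X_2=-2$, and consider
$$
g_{ii}\rho_i=A_iX_i(X_i+2),\qquad (X_1'/X_1)^2=A_1(X_1+2)^2+A_2(X_2+2)^2-B .\tag{S8}
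$$
These equations are symmetric in the two components. With $X=X_1$,
$$
P=A_1X^2(X+2)^2+4A_2(X-1)^2-BX^2,
$$
$$
V_1=\lambda_1+2A_1X(X+2)+8h_1A_2(1-X)/X^2 .
$$
For the function $X(X+2)$ one finds
$$
\mathcal L=8(A_1+4A_2-B-\lambda_1)(X+1)+6[B-8(1-h_1)A_2].
$$
So (S1) holds for both components, with suitable $\lambda_i$, exactly when
$$B=8(1-h_1)A_2=8(1-h_2)A_1.$$
For $h_1,h_2\neq1$ this is Eq. (8).

Evaluating $I_1$ at $X=-2$ gives $I_1=-4A_1^2A_2(1+8h_1)/g_{11}^2$, and $I_2$ follows by symmetry. Under the hypotheses, $A_i<0$ and $-\frac18\le h_i<0$. Hence $I_i\ge0$.

At $X_1=\sqrt3-1$ we have $X_i(X_i+2)=2$ and $\sum_i(X_i+2)^2=8$. Thus $\rho_i>0$ and $P>0$ there. Since $P<0$ at $X=0$ and for large $X$, the solution stays in a compact subinterval of $(0,\infty)$. Lemma 1 completes the proof. ∎

**Proof of Theorem 4(b).** We first show that poles of type $\{1\}$ come in pairs. If one occurs, then $J_2\ne0$. At a zero of $\rho_2$ where $\rho$ is holomorphic, Eq. (3) gives $\rho_2'=\pm2{\rm i}J_2$. At a pole of type $\{1\}$, Eq. (S5) gives $\rho_2'=\pm2{\rm i}J_2/\sqrt{1+8h_2}$.

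The residues of $1/\rho_2$ modulo $\Omega$ sum to zero. This also holds when $\wp$ is degenerate. In that case, by (S6), $\rho_2$ tends to one constant at both ends of the period strip, or with error $O(\xi^{-2})$ if $\Omega=0$. The constant is nonzero by Eq. (3).

A single pole of type $\{1\}$ would thus make $\sqrt{1+8h_2}$ an integer, against (G2). So there are two, with opposite $b_2$. By Lemma 2, $\rho$ is even about their midpoint. The same applies to type $\{2\}$.

We place the origin at the full pole if there is one, and at such a midpoint otherwise. Then $\rho$ is even. Poles of types $\{1\}$ and $\{2\}$, when present, lie at $\pm a$ and $\pm b$, with $2a,2b\notin\Omega$. A density with a simple zero must have a pole, so four configurations remain.

*(i) One full pole.* This is a common-profile wave, and its solitons are (4), as in Sec. II.

*(ii) A full pole and one pair.* This is a lattice (5), by the proof of Theorem 3(b).

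*(iii) Two pairs and no full pole.* Let $X$ be a constant multiple of $[\wp-\wp(b)]/[\wp-\wp(a)]$. Then $X'^2=\sum_{n=0}^4a_nX^n$ with $a_0a_4\neq0$. The principal parts and zeros in (S4) force
$$
g_{11}\rho_1=a_4X^2+\tfrac12a_3X,\qquad g_{22}\rho_2=a_0X^{-2}+\tfrac12a_1X^{-1}.
$$
The zero of $\rho_1$ at $b$ is simple, so $a_3\ne0$. We scale $X$ to make $a_3=4a_4$. The condition $\rho_1''(b)=0$ reads $8a_0a_4+a_1a_3=0$, so $a_1=-2a_0$. This is (S8), with $A_1=a_4$ and $A_2=a_0/4$. It is therefore Eq. (8).

For generic $g$ the quartic $P$ has simple roots. To see this, let $h_1=h_2\to1$. Then $P/A_1$ tends to $X^2(X+2)^2+4(X-1)^2$, which has four distinct roots. So the discriminant does not vanish identically. The densities are thus nonconstant, nondegenerate elliptic functions. Such functions have no limit along a line, so this case contains no soliton.

*(iv) A full pole and two pairs.* We show that this is impossible. Put $\kappa_i=g_{ii}r_i$. Then $h_1=(1-\kappa_1)/\kappa_2$ and $h_2=(1-\kappa_2)/\kappa_1$. Hence $\kappa_1,\kappa_2$ are algebraically independent.

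A complex rescaling of $\xi$ makes $\wp(a)-\wp(b)=1$. Set
$$
y=\wp-\wp(b),\quad m_1=\wp'(a)^2,\quad m_2=-\wp'(b)^2,\quad n_1=\wp''(a),\quad n_2=\wp''(b).
$$
Note that $m_1m_2\ne0$. We have $y'^2=4y^3+12\wp(b)y^2+2n_2y-m_2$. Evaluating this cubic and its derivative at $y=1$ gives
$$
12\wp(b)=n_1-n_2-6,\qquad n_1+n_2-m_1-m_2=2 .
$$
By (S4), (S6) and (S7),
$$
g_{11}\rho_1=\kappa_1y+\frac{m_1}{(y-1)^2}+\frac{n_1}{y-1}+n_1-m_1,
$$
$$
g_{22}\rho_2=\kappa_2(y-1)-\frac{m_2}{y^2}+\frac{n_2}{y}+m_2-n_2 .
$$
The conditions $\rho_1''(b)=\rho_2''(a)=0$ become
$$
\kappa_1n_2=\kappa_2n_1=6m_1m_2-2n_1m_2-2m_1n_2+n_1n_2 .
$$
We may therefore write $n_i=\kappa_i\nu$ and $m_i=\kappa_i\mu_i$. This gives
$$
6\mu_1\mu_2-2\nu(\mu_1+\mu_2)+\nu^2-\nu=0,\tag{S9}
$$
$$
\kappa_1(\nu-\mu_1)+\kappa_2(\nu-\mu_2)-2=0 .\tag{S10}
$$

Next apply the second relation in (S5) at $a$ and at $0$. With $\wp(2a)=n_1^2/(4m_1)-2\wp(a)$, the results are
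$$
\lambda_1=12\wp(a)-3\kappa_1-3(n_1-m_1)-\frac{3n_1^2}{4m_1},
$$
$$
\lambda_1=3\wp(b)+2(1-\kappa_1)-(2+\kappa_1^{-1})(n_1-m_1)+2h_1(n_2-m_2).
$$
Equate these, and do the same for $\lambda_2$. For $(i,j)=(1,2)$ and $(2,1)$ we obtain
$$
18+3\nu(\kappa_i-\kappa_j)-\frac{3\kappa_i\nu^2}{\mu_i}+4(1-\kappa_i)(1-\nu-\mu_i+2\mu_j)=0 .\tag{S11}
$$

Equations (S10) and (S11) are three linear equations for $\kappa_1,\kappa_2$. Their augmented determinant must vanish. At the point $(\nu,\mu_1,\mu_2)=(2,2,\frac34)$ of the irreducible quadric (S9), they read
$$
5\kappa_2=8,\qquad \kappa_2-\kappa_1=2,\qquad 6\kappa_1+19\kappa_2=27 .
$$
The determinant is nonzero there, so it does not vanish identically on the quadric. Hence the field $\mathbb Q(\nu,\mu_1,\mu_2)$ has transcendence degree at most one.

This field cannot contain both $\kappa_1$ and $\kappa_2$, so the linear system has rank one. Each equation (S11) is then a multiple of (S10). Put $\omega=\nu-(\mu_1+\mu_2)/2$ and $\delta=(\mu_1-\mu_2)/2$. Comparing the constant terms and the coefficients of $\kappa_j$ gives $(11-2\omega\mp6\delta)(\omega\pm\delta)=3\nu$. Equivalently,
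$$
\delta(11-8\omega)=0,\qquad 3\nu=(11-2\omega)\omega-6\delta^2 .
$$
In these variables, (S9) is
$$
3\nu^2-8\nu\omega+6\omega^2-6\delta^2-\nu=0 .
$$

Whether $\delta=0$ or $\omega=11/8$, $\nu$ is quadratic in the remaining variable. The last equation is then a quartic in that variable, with rational coefficients and nonzero leading term. So $\nu,\mu_1,\mu_2$ are algebraic numbers. Equation (S10) now contradicts the algebraic independence of $\kappa_1$ and $\kappa_2$. ∎
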